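# Sharp attractiveness of the stationary horizon from arbitrary initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary horizon (SH) is known to attract the KPZ fixed point when the initial condition has suitable asymptotic drifts. We remove this hypothesis and find the exact rate. For every initial condition, time and window, we determine up to absolute constants the probability that the solution differs from the stationary solution driven by the same directed landscape. On a fixed window this probability is always at least of order $t^{-1/3}$, and whenever it is of larger order we obtain its exact asymptotics. We also show that any finite family of initial conditions approaches the SH evaluated at independent random directions, and we give necessary and sufficient conditions for attraction to a given direction.

## 1 Introduction

### 1.1 The KPZ fixed point and the stationary horizon

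The KPZ fixed point [MQR] and the directed landscape (DL) [DOV] describe planar random growth on large scales. Evolving several initial conditions in one DL gives a natural coupling of copies of the KPZ fixed point. The stationary horizon, constructed in [B] and [SS], is a coupling of Brownian motions of all drifts. The central theorem of Sorensen's dissertation [S, Theorem 4.2.2], first proved in [BSS], says that the SH is invariant for the coupled dynamics and attracts initial data that satisfy a drift condition. For a direction $\xi>0$ the condition reads
$$\lim_{x\to+\infty}\frac{f(x)}{x}=2\xi,\qquad \limsup_{x\to-\infty}\frac{f(x)}{|x|}<2\xi. \tag{1.1}$$
Under (1.1), the solution started from $f$ agrees with the stationary one on any fixed interval, up to a constant, with probability tending to one. The theorem gives no rate and does not treat other initial data.

### 1.2 Ergodicity and coalescence

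Pimentel [P] proved the first ergodic theorems for the KPZ fixed point, in direction $0$. Dunlap and Sorensen [DS] showed that the extremal invariant measures of a single copy are Brownian motions with drift, and found $t^{1/3}$ shock fluctuations for the initial condition $2\xi|x|$. They note that conditions of type (1.1) do not give the complete basins of attraction. Eternal solutions were classified in [BhBS] and [RS].

The closest quantitative results concern exponential last-passage percolation. Improving on [BBS], Busani and Ferrari [BF] bounded the probability of disagreement with the stationary model on a window of relative width $\varepsilon$ by $C\varepsilon^{1/2}\log(1/\varepsilon)$, plus the probability of a large exit point. They proved a lower bound $c\varepsilon^{1/2}$ for the event that some point in a large box of starting points disagrees. Zhang [Z] obtained the optimal coalescence exponent for two point-to-point geodesics. Our bounds have no logarithm, match for each individual initial condition, and require no localization of the exit point.

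### 1.3 Summary of results, inputs, and organization

Section 2 states the results. The difficulty is that disagreement is a rare event, which must be decoupled from the exit point of an arbitrary initial condition. We do this by averaging over small translations of the landscape. Section 3 shows that the rare event self-averages, and Section 4 shows that the exit point barely moves. Sections 5–7 prove the three theorems. The cited inputs (A1)–(A4) are listed in Appendix A.

Comparison with stationary solutions through exit points goes back to Cator and Pimentel [CP], and its use with two coupled directions to [BBS, BF, BSS]. Averaging over translates is a familiar device for coalescence estimates (see, for example, [Z]). The use of the Brownian Gibbs property to control near-maximizers follows [CH, CHH].

### 1.4 Notation

The letters $c,C$ denote positive absolute constants, and $\lesssim$ and $\asymp$ hide such constants. We write $g(y,y')=g(y')-g(y)$ for the increments of a function of one variable, and $z^+=z\vee0$. The symbol $O_P(b_t)$ denotes $b_t$ times a tight family of random variables.

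## 2 Main results

Let $\mathrm{UC}$ be the set of upper semicontinuous $f:\mathbb R\to[-\infty,\infty)$, not identically $-\infty$, that are bounded above by some $A+b|x|$. With $\mathcal L$ the DL, set
$$h(t,y;f)=\sup_x\{f(x)+\mathcal L(x,0;y,t)\},\qquad H_tf=h(t,\cdot\,;f)-h(t,0;f).$$
The rightmost maximizer is the *exit point*. Dividing it by $t$ gives the *exit direction* $\zeta_t(y)=\zeta_t(y;f)$. Its law involves only $f$ and a single Airy$_2$ process.

Let $G=\{G_\xi\}$ be the SH, independent of $\mathcal L$, normalized so that $G_\xi$ has diffusivity $\sqrt2$ and drift $2\xi$. We study
$$p_t(a)=\mathbb P\big(H_tf\ne H_tG_\xi\text{ somewhere on }[-a,a]\big).$$
By [S, Corollary 3.4.3], for $u\ge0$,
$$\Psi(u):=\mathbb P\big(G_u(-1,1)>G_0(-1,1)\big)=1-(1+2u^2)\operatorname{erfc}(u)+\tfrac{2u}{\sqrt\pi}e^{-u^2}.$$
This function is increasing and concave, with $\Psi'(0)=4/\sqrt\pi$, $\Psi(u)\asymp1\wedge u$ and $1-\Psi(u)\lesssim e^{-u^2/2}$.

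**Theorem 2.1.** *Let $a,t>0$ and $\xi\in\mathbb R$, and let $f$ be a random element of $\mathrm{UC}$. Put $\rho=\sqrt a\,t^{-1/3}$ and $\zeta^*=\max_{y=\pm a}|\zeta_t(y)-\xi|$.*

(i) (Two-sided bound) *If $f$ is independent of $(G,\mathcal L)$, then, with absolute constants,*
$$p_t(a)\asymp\mathbb E\Big[1\wedge\sqrt a\,\big(t^{-1/3}+\zeta^*\big)\Big].$$

(ii) (Exact asymptotics) *Let $f$ be deterministic and $\Phi=\mathbb E\,\Psi(\sqrt a\,|\zeta_t(0)-\xi|)$. For $t\ge t_0(f,a,\xi)$,*
$$|p_t(a)-\Phi|\le C\big(\rho+\rho^{1/30}\Phi^{29/30}\big).$$
*In particular, $p_t(a)\sim\Phi$ whenever $t^{1/3}\Phi\to\infty$.*

(iii) (Arbitrary couplings) *However $f$ is coupled with $(G,\mathcal L)$, we have $p_t(a)\le\mathbb P(\zeta^*>r)+C(\rho+\sqrt a\,r)$ for all $r>0$.*

**Remark 2.2.** The drift conditions of [S] force $\zeta^*\to0$, so (iii) contains the attractiveness proved there. By (i), no independent initial condition synchronizes faster than $t^{-1/3}$, and none synchronizes on windows of order $t^{2/3}$. For $\xi=0$ and narrow wedge, flat or Brownian data, $p_t(a)\asymp1\wedge\sqrt a\,t^{-1/3}$.

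For $\xi=0$ and $f(x)=|x|^\gamma$ with $\frac12<\gamma<1$, the absolute value of the exit point concentrates at $(\gamma t/2)^{1/(2-\gamma)}$ by (A2). Then (ii) gives
$$p_t(a)\sim4\sqrt{a/\pi}\,(\gamma/2)^{1/(2-\gamma)}\,t^{-(1-\gamma)/(2-\gamma)}.$$

For a probability measure $m$ on $\mathbb R^k$, let $\mu_m=\int\operatorname{Law}(G_{\xi_1},\dots,G_{\xi_k})\,m(d\xi)$.

**Theorem 2.3.** *Let $(f_1,\dots,f_k)$ be any random element of $\mathrm{UC}^k$ independent of $\mathcal L$. Let $m_t$ be the law of $(\zeta_t(0;f_i))_{i\le k}$, and $\nu_t$ the law of $(H_tf_i)_{i\le k}$.*

(Ergodic theorem) *As $t\to\infty$, the laws $m_t$ are tight, and for every $a>0$ the total variation distance between $\nu_t$ and $\mu_{m_t}$, restricted to $[-a,a]$, tends to $0$.*

(Convergence) *$\nu_t$ converges weakly if and only if $m_t$ converges to some $m$. The limit is then $\mu_m$.*

(Uniqueness) *The invariant laws of the recentered dynamics on $\mathrm{UC}^k$ are exactly the measures $\mu_m$.*

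The last statement is due to [DS] for $k=1$, on a larger state space. Here it is a by-product of the first.

For deterministic $f$, let $V_t^\pm=\sup_{\pm x\ge0}\{f(x)-x^2/t\}$, and consider the condition
$$\limsup_{|x|\to\infty}\frac{f(x)}{|x|}\le2|\xi|,\quad\text{and there are }x_n\text{ with }\frac{x_n}n\to\xi,\ \ \frac{f(x_n)}n\to2\xi^2. \tag{2.1}$$

**Theorem 2.4.** *Let $f\in\mathrm{UC}$ be deterministic. By reflection symmetry, take $\xi\ge0$.*

(i) (Exact basin) *The following are equivalent: $p_t(a)\to0$ for all $a$; $H_tf\Rightarrow G_\xi$; $\zeta_t(0)\to\xi$ in probability. We then say that $f$ is attracted to $\xi$.*

(ii) (Noncritical data) *Condition (2.1) is necessary for attraction. It is sufficient if $\xi=0$ or if $\limsup_{x\to-\infty}f(x)/|x|<2\xi$.*

(iii) (Critical data) *Suppose that $\xi>0$, that (2.1) holds, and that this $\limsup$ equals $2\xi$. Put $g_t=(V_t^+-V_t^-)/(t^{1/3}\log^{2/3}t)$. Then $f$ is attracted if $g_t\to\infty$, and is not attracted if $\liminf g_t=-\infty$. If $f(x)=2\xi x+O(x^{1/3})$ as $x\to+\infty$, then $f$ is attracted if and only if*
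$$\lim_{x\to-\infty}\frac{2\xi|x|-f(x)}{|x|^{1/3}}=+\infty. \tag{2.2}$$

**Remark 2.5.** Neither half of (1.1) is necessary. The function equal to $2\xi x$ on the perfect squares and $-\infty$ elsewhere is attracted to $\xi$. For $0<\gamma<1$, the function $2\xi|x|-|x|^\gamma\mathbf 1_{x<0}$ is attracted if and only if $\gamma>1/3$.

For critical data not decided by (iii), criterion (i) is still exact, but we have not reduced it to an elementary condition on $f$. We claim no rate in Theorem 2.3.

## 3 Difference profiles on a short interval

Replace $f$ by $x\mapsto f(x+\xi t)-2\xi x$, and do the same with $G_\xi$. By skew stationarity, this reduces Theorem 2.1 to $\xi=0$. By scaling, we may then take $t=1$ and the window $[-\varepsilon,\varepsilon]$, where $\varepsilon=\rho^2$. In these units $\sqrt a\,\zeta$ becomes $\rho$ times the exit point.

Write $L(x,y)=\mathcal L(x,0;y,1)$ and $h_f=h(1,\cdot\,;f)$, and let $Z_f(y)$ be the exit point. Put $W_\alpha=h_{G_\alpha}$ and $X_\alpha=Z_{G_\alpha}$. By invariance, the recentered family $\{W_\alpha\}$ is an SH.

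For $y<y'$, let $D_{y,y'}(x)=L(x,y')-L(x,y)$. By (A3), $D_{y,y'}$ and $Z_f$ are nondecreasing. Using each exit point as a trial point at the other location gives
$$D_{y,y'}(Z_f(y))\le h_f(y,y')\le D_{y,y'}(Z_f(y')). \tag{3.1}$$

**Lemma 3.1.** *For $\alpha<\beta$ and $\delta>0$, let $U_{\alpha,\beta}$ be the fraction of $s\in[0,\delta]$ for which $W_\beta-W_\alpha$ is not constant on $[s-\varepsilon,s+\varepsilon]$. Then $\mathbb EU_{\alpha,\beta}=\Psi(\rho(\beta-\alpha))$ and $\operatorname{Var}U_{\alpha,\beta}\lesssim\varepsilon/\delta$.*

*Proof.* The mean follows from stationarity and scaling. Put $\mu=\beta-\alpha$. By (A4), $W_\beta-W_\alpha$ has the increments of $J(y)=\sup_{x\le y}Y(x)$, where $Y$ is a Brownian motion with diffusivity $2$ and drift $2\mu$. The process $Q=J-Y$ is stationary and Markov, with $Q(0)\sim\operatorname{Exp}(\mu)$. Up to a null set, the event $E_s$ in the statement says that $Q$ vanishes somewhere in $[s-\varepsilon,s+\varepsilon]$.

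For $s\ge\varepsilon$, let $g_q(s)=\mathbb P(E_s\mid Q(0)=q)$. When $Q(0)=q$, the zeros of $Q$ on $[0,\infty)$ are the record times of $Y|_{[0,\infty)}$ at which $Y\ge q$. Hence $g_0(s)-g_q(s)$ is nonnegative, and it is at most the probability that a record of height less than $q$ occurs within $\varepsilon$ of $s$.

Let $\tau_0=0$, and let $\tau_{i+1}$ be the first record time at or after $\tau_i+\varepsilon$. The intervals $[\tau_i,\tau_i+\varepsilon]$ cover the record times. The increments $Y(\tau_i,\tau_{i+1})$ are i.i.d. and nonnegative, and they exceed $\rho$ with probability at least $c$. So the expected number of $i$ with $Y(\tau_i)<q$ is $\lesssim1+q/\rho$, and
$$\int_\varepsilon^\infty(g_0-g_q)\,ds\lesssim\varepsilon(1+q/\rho).$$
For $s>2\varepsilon$, the Markov property at time $\varepsilon$ gives
$$\operatorname{Cov}(\mathbf 1_{E_0},\mathbf 1_{E_s})\le\mathbb P(E_0)\,\mathbb E\big[(g_0-g_{Q(0)})(s-\varepsilon)\big].$$
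The integral over $s>0$ of the positive part of the covariance is therefore $\lesssim\varepsilon+(1\wedge\rho\mu)\,\varepsilon\,(1+1/(\rho\mu))\lesssim\varepsilon$. ∎

For $b\in\mathbb R$, define
$$F_b^s=\{D_{s-\varepsilon,s+\varepsilon}(s+b)\ne D_{s-\varepsilon,s+\varepsilon}(s)\},\qquad F_b=F_b^0,\qquad U_b=\frac1\delta\int_0^\delta\mathbf 1_{F_b^s}\,ds.$$

**Lemma 3.2.** *If $\varepsilon\le\delta\le1$, then $\|U_b-\Psi(\rho|b|)\|_{3/2}\lesssim(\varepsilon/\delta)^{1/2}$, uniformly in $b$. In particular, $|\mathbb P(F_b)-\Psi(\rho|b|)|\lesssim\rho$.*

*Proof.* Take $b>0$; the case $b<0$ is the same. Let $R$ be the least integer $r\ge1$ such that $X_{x-r}(2)\le x$ and $X_{x+r}(-1)\ge x+1$ for both $x\in\{0,b\}$. By Lemma A.1, $\mathbb P(R>r)\lesssim e^{-cr}$.

By (3.1), for $s\in[0,1]$ both $D_{s-\varepsilon,s+\varepsilon}(s+x)$ and $W_x(s-\varepsilon,s+\varepsilon)$ lie between the corresponding increments of $W_{x-R}$ and $W_{x+R}$. Thus
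$$|U_b-U_{0,b}|\le U_{-R,R}+U_{b-R,b+R}.$$
Hölder's inequality and Lemma 3.1 give
$$\|U_{x-R,x+R}\|_{3/2}\le\sum_r\mathbb P(R=r)^{1/6}\|U_{x-r,x+r}\|_2\lesssim\sum_re^{-cr}\,r\,(\varepsilon/\delta)^{1/2}.$$
Applying Lemma 3.1 to $U_{0,b}$ finishes the proof. For the last claim, take $\delta=1$. ∎

**Lemma 3.3.** *If $f$ is independent of $(G,\mathcal L)$, then $h_f-W_0$ is nonconstant on $[-\varepsilon,\varepsilon]$ with probability at least $c(1\wedge\rho)$.*

*Proof.* By monotonicity in $\varepsilon$, assume $\varepsilon\le1$. Let $G'$ be a copy of $G_0$ independent of everything, and put $\Delta=h_{G'}-W_0$. If $\Delta$ is nonconstant on the window, then so is $h_f-W_0$ or $h_f-h_{G'}$, and these two events are equally likely. It therefore suffices to treat $\Delta$, which has stationary increments.

The law of $\Delta(n)-(G'(n)-G_0(n))$ does not depend on $n$, while $G'(n)-G_0(n)$ is not tight. Hence $\Delta(0,1)$ is not almost surely zero. Fix $r$ so large that the event
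$$E=\{X_{-r}(1)\le Z_{G'}(0),\ Z_{G'}(1)\le X_r(0)\}$$
satisfies $c_0:=\mathbb E[|\Delta(0,1)|;E]>0$. On $E$, (3.1) shows that increments of $\Delta$ within $[0,1]$ are bounded in absolute value by those of $J=W_r-W_{-r}$.

In the notation of Lemma 3.1, $J(0,\ell)$ has the law of $(\sup_{[0,\ell]}Y-Q(0))^+$. Here $Q(0)$ is independent of the supremum and has a bounded density. So $\mathbb EJ(0,\ell)^2\lesssim\ell^{3/2}$ for $\ell\le1$.

Split $[0,1]$ into $n=\lceil1/\varepsilon\rceil$ equal intervals, and let $\pi$ be the probability that $\Delta$ is nonconstant on a given one. By Cauchy–Schwarz, $c_0\lesssim n\,\pi^{1/2}n^{-3/4}$. Thus $\pi\gtrsim n^{-1/2}\gtrsim\rho$. ∎

## 4 Stability of exit points

Fix $|y_0|\le1$, and let $\mathcal A=L(\cdot,y_0)$ and $S(x,y)=L(x,y)+(x-y)^2$. For $j\in\mathbb Z$, let $\psi_j$ equal $1$ on $[j,j+1]$, vanish outside $(j-1,j+2)$, and be linear in between. Put
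$$\sigma_j=|S(j,y_0)-S(j-1,y_0)|\vee|S(j+2,y_0)-S(j+1,y_0)|.$$
For all $\lambda,K>0$ and every Borel set $B$ of functions,
$$\mathbb P(\mathcal A\in B)\ge e^{-\lambda(K+2)-\lambda^2/2}\,\mathbb P(\mathcal A+\lambda\psi_j\in B,\ \sigma_j\le K). \tag{4.1}$$
To see this, use the Gibbs property (A1) on $[j-1,j+2]$. Adding $\lambda\psi_j\ge0$ to the bridge keeps it above the second line. The Cameron–Martin weight of this shift is $\exp(-\frac\lambda2\int\psi_j'\,d\mathcal A-\frac{\lambda^2}2)$. Finally, $\int\psi_j'\,d\mathcal A\le2\sigma_j+4$, where the $4$ comes from the parabola.

Let $K,\Lambda\ge1$, and let $\Omega(K,\Lambda)$ be the continuity event in (A2). Suppose $f\in\mathrm{UC}$ is deterministic and equals $-\infty$ outside $[-\Lambda,\Lambda]$. Define the set of near-maximizers
$$\mathcal N_\eta=\{x:f(x)+\mathcal A(x)\ge h_f(y_0)-\eta\}.$$
For an interval $I$, let $\hat I$ denote its closed $2$-neighborhood.

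**Lemma 4.1.** *Let $K\eta\le1/4$ and $q=\mathbb P(Z_f(y_0)\in\hat I)$. Then*
$$\mathbb P\big(\Omega(K,\Lambda),\ \exists\,x\in\mathcal N_\eta\cap I,\ x'\in\mathcal N_\eta:\ |x-x'|\ge2\big)\lesssim K\eta\,q.$$
*If $\chi:\mathbb R\to[0,1]$ is Lipschitz and vanishes outside $I$, then*
$$\mathbb E\big[\operatorname{osc}_{\mathcal N_\eta}\chi;\ \Omega(K,\Lambda)\big]\lesssim(\operatorname{Lip}\chi+K\eta)\,q.$$

*Proof.* Let $\Delta_j$ be the supremum of $f+\mathcal A$ over $[j,j+1]$ minus its supremum outside $(j-1,j+2)$. On the event in the statement, $|\Delta_j|\le\eta$ and $\sigma_j\le K$ for some $j$ such that $[j,j+1]$ meets $I$. We may discard those $j$ for which either supremum is $-\infty$.

Adding $\lambda\psi_j$ to $\mathcal A$ raises $\Delta_j$ by exactly $\lambda$. So for $\lambda\le1/K$, (4.1) gives
$$\mathbb P(|\Delta_j|\le\eta,\ \sigma_j\le K)\le e^4\,\mathbb P(|\Delta_j-\lambda|\le\eta).$$
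Averaging over $\lambda\in[1/(2K),1/K]$ bounds the left side by
$$CK\eta\,\mathbb P(\Delta_j>0)\le CK\eta\,\mathbb P\big(Z_f(y_0)\in(j-1,j+2)\big).$$
Summing over $j$ proves the first claim.

On $\Omega(K,\Lambda)$ but outside the event just estimated, the oscillation of $\chi$ on $\mathcal N_\eta$ is at most $2\operatorname{Lip}\chi$, and it vanishes unless $Z_f(y_0)\in\hat I$. This proves the second claim. ∎

Let $Z_f^s(y)$ be the exit point of $f$ in the translated sheet $L(\cdot+s,\cdot+s)$. The difference $L(x+s,y+s)-L(x,y_0)$ equals
$$S(x+s,y+s)-S(x,y_0)+2x(y-y_0)$$
plus a term that does not depend on $x$. Hence on $\Omega(K,\Lambda)$, for $s\in[0,1]$ and $|y|\le1$,
$$Z_f^s(y)\in\mathcal N_\eta\quad\text{whenever}\quad\eta\ge C\big(K(s+|y-y_0|)^{1/3}+\Lambda|y-y_0|\big). \tag{4.2}$$

## 5 Proof of sharp attractiveness (Theorem 2.1)

We first compare a deterministic $f$ with the narrow wedge at $0$. Throughout, $\rho\le\rho_0$ for a small absolute constant $\rho_0$. Set
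$$N=\rho^{-1}\log(1/\rho),\qquad D=D_{-\varepsilon,\varepsilon},\qquad Z=Z_f,\qquad Z^*=\max_{|y|\le\varepsilon}|Z(y)|=Z(\varepsilon)\vee(-Z(-\varepsilon)).$$
Let $\mathsf A$ be the event that $h_f-L(0,\cdot)$ is constant on $[-\varepsilon,\varepsilon]$, and put
$$P=\mathbb P(\mathsf A^c),\qquad\Phi_y=\mathbb E\,\Psi(\rho|Z(y)|),\qquad\Phi^*=\mathbb E[1\wedge\rho Z^*].$$

If $D(x)=D(0)$, then the monotone function $L(x,\cdot)-L(0,\cdot)$ is constant on the window. Together with (3.1), this gives
$$\{D(Z(-\varepsilon))>D(0)\}\cup\{D(Z(\varepsilon))<D(0)\}\ \subseteq\ \mathsf A^c\ \subseteq\ \{D(Z(\varepsilon))>D(0)\}\cup\{D(Z(-\varepsilon))<D(0)\}. \tag{5.1}$$
The union on the left is disjoint.

### 5.1 Initial data with bounded support

**Proposition 5.1.** *Suppose $f=-\infty$ outside $[-N,N]$. Then for every $|y_0|\le\varepsilon$,*
$$|P-\Phi_{y_0}|\lesssim\mathcal E:=\rho\,\mathbb E(1+Z^*)^{24/25}.$$

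For $k\in\mathbb Z$, put $x_k=k^5$, $I_k=[x_{k-1},x_{k+1}]$ and $n_k=|k|+2$. Let $\chi_k$ be the piecewise linear hat function on $I_k$ with $\chi_k(x_k)=1$, so that $\sum_k\chi_k=1$. Only those $k$ for which $I_k$ meets $[-N,N]$ are used, and they satisfy $n_k^5\lesssim N$.

Let $Z_k$ be the exit point for the restriction of $f$ to $[-n_k^{25},n_k^{25}]$. Thus $Z_k(y)=Z(y)$ whenever $|Z(y)|\le n_k^{25}$. Put $q_k=\mathbb P(Z_k(y_0)\in\hat I_k)$. If the restriction is identically $-\infty$, read $\chi_k(Z_k)$ and $q_k$ as $0$.

Since $q_k\le\mathbb P(Z(y_0)\in\hat I_k)+\mathbb P(Z^*>n_k^{25})$, we have
$$\rho\sum_kn_k^{24/5}q_k\lesssim\mathcal E. \tag{5.2}$$

**Lemma 5.2.** *Write $n=n_k$. For $|y|\le\varepsilon$ and $|b|\le n^5$,*
$$\big|\mathbb E[\mathbf 1_{F_b}\chi_k(Z_k(y))]-\Psi(\rho|b|)\,\mathbb E\chi_k(Z_k(y_0))\big|\lesssim\rho\big[(|b|n^{-1/5}+n^{9/2})q_k+n^{-3/2}\big].$$

*Proof.* Take $\delta=1/n$, $K=n^{1/15}$ and $\Lambda=N\wedge n^{25}$. Then $\varepsilon\le\delta$ and $\Lambda\varepsilon\lesssim1/n$. So (4.2) holds for all $s\le\delta$ with $\eta=Cn^{-4/15}$.

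Let $\mathcal O$ be the oscillation of $\chi_k$ on $\mathcal N_\eta$ if $\Omega(K,\Lambda)$ occurs, and let $\mathcal O=1$ otherwise. Since $\operatorname{Lip}\chi_k\lesssim n^{-4}$, Lemma 4.1 and (A2) give
$$\mathbb E\mathcal O\lesssim n^{-1/5}q_k+n^{-30}.$$
(If $K\eta>1/4$, then $n$ is bounded and this estimate is trivial.)

By translation invariance,
$$\mathbb E[\mathbf 1_{F_b}\chi_k(Z_k(y))]=\mathbb E\,\frac1\delta\int_0^\delta\mathbf 1_{F_b^s}\,\chi_k(Z_k^s(y))\,ds.$$
The right side differs from $\mathbb E[U_b\,\chi_k(Z_k(y_0))]$ by at most $\mathbb E[U_b\mathcal O]$. By Hölder's inequality and Lemma 3.2, the total error is at most
$$\Psi(\rho|b|)\,\mathbb E\mathcal O+\|U_b-\Psi(\rho|b|)\|_{3/2}\big((\mathbb E\mathcal O)^{1/3}+q_k^{1/3}\big)\lesssim\rho|b|\,(n^{-1/5}q_k+n^{-30})+\rho n^{1/2}(q_k^{1/3}+n^{-10}).$$
Young's inequality gives $n^{1/2}q_k^{1/3}\le n^{9/2}q_k+n^{-3/2}$, which completes the proof. ∎

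*Proof of Proposition 5.1.* By (5.1), it suffices to prove, for $y=\pm\varepsilon$, that
$$\big|\mathbb P(D(Z(y))>D(0))-\mathbb E\,\Psi(\rho Z(y_0)^+)\big|\lesssim\mathcal E, \tag{5.3}$$
together with its mirror image, whose proof is identical.

For $z\in I_k$ we have $F_{x_{k-1}^+}\subseteq\{D(z)>D(0)\}\subseteq F_{x_{k+1}^+}$. So the probability in (5.3) lies between the two values of
$$\Sigma=\sum_k\mathbb E[\mathbf 1_{F_{b_k}}\chi_k(Z(y))]$$
given by $b_k=x_{k-1}^+$ and by $b_k=x_{k+1}^+$. Fix either choice.

Replacing $Z$ by $Z_k$ in the $k$th term changes $\Sigma$ by at most
$$\sum_k\mathbb P\big(F_{b_k},\ |Z(y)|>n_k^{25}\big)\le\sum_l\ \sum_{k:\,n_k^5<n_l}\mathbb E[\mathbf 1_{F_{b_k}}\chi_l(Z_l(y))].$$
Here we inserted $\sum_l\chi_l(Z(y))=1$ and used that $\chi_l(Z(y))>0$ forces $|Z(y)|\le n_l^5$. The inner sum has at most $2n_l^{1/5}$ terms, each with $b_k\le n_l$. By Lemma 5.2 and (5.2), the double sum is
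$$\lesssim\rho\sum_l\big(n_l^{47/10}q_l+n_l^{-13/10}\big)\lesssim\mathcal E.$$

A second application of Lemma 5.2 and (5.2) now gives
$$\Sigma=\sum_k\Psi(\rho b_k)\,\mathbb E\chi_k(Z_k(y_0))+O(\mathcal E).$$
Changing $Z_k$ back to $Z$ costs at most $C\rho\sum_kn_k^5\,\mathbb P(Z^*>n_k^{25})\lesssim\mathcal E$. Finally, $|\Psi(\rho b_k)-\Psi(\rho z^+)|\lesssim\rho n_k^4\lesssim\rho(1+|z|)^{4/5}$ for $z\in I_k$. This proves (5.3). ∎

For $1\le z\le N$ we have $\rho z^{24/25}\lesssim\rho^{1/30}(1\wedge\rho z)^{29/30}$. By Jensen's inequality, in the setting of Proposition 5.1,
$$|P-\Phi_{y_0}|\lesssim\rho+\rho^{1/30}(\Phi^*)^{29/30}. \tag{5.4}$$
By Young's inequality, the right side is at most $\kappa\Phi^*+C_\kappa\rho$ for every $\kappa>0$. Since $\Phi^*\asymp\Phi_{-\varepsilon}+\Phi_\varepsilon$, taking $y_0=\pm\varepsilon$ and then $y_0=0$ gives
$$P+\rho\asymp\Phi^*+\rho\asymp\Phi_0+\rho. \tag{5.5}$$

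### 5.2 Distant exit points

**Lemma 5.3.** *For every deterministic $f\in\mathrm{UC}$, we have $\mathbb P(\mathsf A,\ Z^*>N)\lesssim\rho+\rho^{1/4}\Phi^*$.*

*Proof.* Let $M=2^iN$ with $i\ge0$. Consider the event that $\mathsf A$ holds and $M<Z^*=Z(\varepsilon)\le2M$. The case $Z^*=-Z(-\varepsilon)$ is symmetric. Put $\ell=2\varepsilon\wedge M^{-3/2}$ and $y=\varepsilon-\ell$.

*Case 1: $Z(y)>M/2$.* Then (3.1) and $\mathsf A$ force $D_{y,\varepsilon}(M/2)=D_{y,\varepsilon}(0)$. By Lemma A.1, outside an event of probability $Ce^{-cM}$ we have $X_{M/8}(-1)\ge0$ and $X_{3M/8}(1)\le M/2$. In that case $W_{3M/8}-W_{M/8}$ is constant on $[y,\varepsilon]$, again by (3.1). So Case 1 has probability
$$\lesssim e^{-cM}+e^{-cM^2\ell},\qquad\text{where }M^2\ell\ge\rho^2M^2\wedge M^{1/2}.$$

*Case 2: $Z(y)\le M/2$.* Restrict $f$ to $[-2M,2M]$, and take $y_0=\varepsilon$, $K=M^{1/8}$ and $\eta=CM^{-3/8}$. On $\Omega(K,2M)$, (4.2) shows that $Z(y)$ and $Z(\varepsilon)$ both lie in $\mathcal N_\eta$. They are at distance at least $2$. Lemma 4.1 with $I=[M,2M]$ bounds the probability of Case 2 by
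$$CM^{-1/4}\,\mathbb P(Z^*\ge M-2)+CMe^{-cM^{1/8}}\lesssim M^{-1/4}\Phi^*+M^{-1}.$$

Summing over $i$ and using $\rho N=\log(1/\rho)$ proves the lemma. ∎

### 5.3 Completion of the proof

Let $f$ be deterministic and $\pi=\mathbb P(Z^*>N)$, so that $\pi\le\Phi^*$. Restricting $f$ to $[-N,N]$ changes each of $P$, $\Phi^*$ and $\Phi_0$ by at most $\pi$. So (5.5) gives
$$P\lesssim\rho+\Phi^*,\qquad\Phi^*\lesssim P+\rho+\pi.$$
If the restriction is identically $-\infty$, then $\pi=1$ and both bounds are trivial. By Lemma 5.3, $\pi\le P+C\rho+C\rho^{1/4}\Phi^*$. For small $\rho_0$ the last term can be absorbed, and therefore
$$P+\rho\asymp\Phi^*+\rho\qquad\text{for every }f\in\mathrm{UC}. \tag{5.6}$$

Apply (5.6) conditionally with $f=G_0$. By Lemma A.1, $W_0$ disagrees with the narrow wedge with probability $O(\rho)$. Thus, for any $f$ and any coupling,
$$|p_t(a)-P|\lesssim\rho. \tag{5.7}$$

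**Item (i).** Condition on $f$, and combine (5.6) and (5.7) with the bound $p_t(a)\gtrsim\rho$ from Lemma 3.3. If $\rho>\rho_0$, both sides of (i) are of order one by Lemma 3.3.

**Item (ii).** In the original units, $\pi=\mathbb P(\sqrt a\,\zeta^*>\log(1/\rho))$. By Lemma A.1, this is at most $\rho$ for large $t$. Now apply (5.4) with $y_0=0$ and (5.5) to the restricted function, and use (5.7).

**Item (iii).** We may assume $\rho\le\rho_0$. Put $b=\sqrt a\,r/\rho$. By (5.1), $\mathsf A^c\subseteq\{Z^*>b\}\cup F_b\cup F_{-b}$. The claim follows from Lemma 3.2 and (5.7). ∎

## 6 Proof of the ergodic theorem (Theorem 2.3)

Tightness follows from Lemma A.1. For the total variation statement, we may condition on the $f_i$ and, by scaling, take $a=1$. Pass to time $1$ as in Section 3, with $\rho=t^{-1/3}$ and $\varepsilon=\rho^2$. By Lemma A.1, at a cost $o(1)$ we may restrict the rescaled $f_i$ to $[-\theta/\rho,\theta/\rho]$ for a fixed $\theta$. For $|y|\le1$, put
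$$\zeta_i=\rho Z_{f_i}(0),\qquad H_i(y)=\rho^{-1}h_{f_i}(0,\varepsilon y),\qquad w_u^s(y)=\rho^{-1}W_{u/\rho}(s,s+\varepsilon y).$$
Then $w^s$ is the translate by $s/\varepsilon$ of a single SH, restricted to $[-1,1]$.

Fix $\gamma>0$. Let $\{\chi_j\}_{j\in\mathbb Z^k}$ be the partition of unity formed by products of hat functions on the grid $\gamma\mathbb Z$. Only finitely many $j$ matter.

**Step 1: stability.** Use Lemma 4.1 and (4.2) with $I=\mathbb R$, $K=\rho^{-1/12}$ and $\eta=C\rho^{1/4}$. They show that with probability $1-o(1)$,
$$|Z^s_{f_i}(y)-Z_{f_i}(0)|\le2\qquad\text{for all }i,\ \ 0\le s\le\rho,\ \ |y|\le\varepsilon. \tag{6.1}$$

**Step 2: independence.** Fix finitely many grid directions, and let $\varphi$ be any $[0,1]$-valued measurable function of the corresponding coordinates of $w^s$.

In the representation (A.1), each $B^{l+1}-B^l$ has positive drift. Restricting the variables to $x_l\ge-R$ therefore leaves these coordinates unchanged on $[-1,1]$, except with a probability $\pi_R$ that tends to $0$ as $R\to\infty$. After the restriction they depend only on Brownian increments over $[-R,1]$. Hence, uniformly in $\varphi$,
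$$\mathbb E\Big|\frac1\rho\int_0^\rho\varphi(w^s)\,ds-\mathbb E\varphi(w^0)\Big|\le2\pi_R+\big(2(R+1)\rho\big)^{1/2}.$$
Translate $L$ and $G$ jointly by $s$, average over $s\in[0,\rho]$, and use (6.1). This gives, uniformly in $\varphi$,
$$\mathbb E[\varphi(w^0)\chi_j(\zeta)]=\mathbb E\varphi(w^0)\,\mathbb E\chi_j(\zeta)+o(1). \tag{6.2}$$

**Step 3: comparison.** Let $E_j$ be the event that $w^0_{\gamma(j_i-2)}=w^0_{\gamma(j_i+2)}$ for all $i$. Then $\mathbb P(E_j^c)\le k\Psi(4\gamma)$.

By (6.1), Lemma A.1 and (3.1), the following holds with probability $1-o(1)$. Whenever $\chi_j(\zeta)>0$, the increments of $H_i$ lie between those of $w^0_{\gamma(j_i-2)}$ and $w^0_{\gamma(j_i+2)}$. On $E_j$ this forces $H_i=w^0_{\gamma j_i}$. Apply (6.2) to the indicators of $E_j^c$ and of $\{(w^0_{\gamma j_i})_i\in B\}$. Uniformly in Borel sets $B$,
$$\Big|\mathbb P\big((H_i)_i\in B\big)-\sum_j\mathbb E\chi_j(\zeta)\,\mathbb P\big((G_{\gamma j_i})_i\in B\big)\Big|\le k\Psi(4\gamma)+o(1).$$
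By monotonicity of the SH, the same sum is within $k\Psi(4\gamma)+o(1)$ of $\mu_{m_t}(B)$. Letting $t\to\infty$ and then $\gamma\to0$ proves the ergodic theorem.

The map $m\mapsto\mu_m$ is weakly continuous, because the SH is almost surely continuous at each fixed direction. It is injective, because $G_\xi(x)/x\to2\xi$. Together with tightness, this proves the convergence statement.

An invariant law is its own limit, so it equals some $\mu_m$. Each $\mu_m$ is invariant by (A4). ∎

## 7 Basins of attraction (Theorem 2.4)

**Item (i)** follows from Theorem 2.1(ii) and Theorem 2.3.

**Item (ii).** Let $V_t=V_t^+\vee V_t^-$ and $\mathsf z_t=t\zeta_t(0)$. By Lemma A.1, $|\mathsf z_t|\le\theta t$ with probability tending to one. By (A2) and scaling,
$$\sup_{|x|\le\theta t}\big|\mathcal L(x,0;0,t)+x^2/t\big|=O_P(t^{1/3}\log^{2/3}t). \tag{7.1}$$
In particular, $t^{-1}\big(f(\mathsf z_t)-\mathsf z_t^2/t-V_t\big)\to0$ in probability.

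Suppose $f$ is attracted to $\xi$. Then there are deterministic points $x_t$ with $x_t/t\to\xi$ and $f(x_t)-x_t^2/t=V_t-o(t)$. For $r>1$, use $x_t$ as a trial point for $V_{rt}$, and $x_{rt}$ as one for $V_t$. This gives
$$\xi^2\,\frac{r-1}r-o(1)\le\frac{V_{rt}-V_t}t\le\xi^2r(r-1)+o(1).$$
Summing along geometric sequences and letting $r\downarrow1$ shows that $V_t/t\to\xi^2$. Hence $f(x_t)/t\to2\xi^2$. Moreover, for every $v>0$,
$$f(x)\le V_{|x|/v}+v|x|=\big(\xi^2/v+v+o(1)\big)|x|.$$
Optimizing over $v$ proves (2.1).

Conversely, assume (2.1). Then $V_t\ge\xi^2t-o(t)$, while uniformly for $|x|\le\theta t$,
$$f(x)-x^2/t\le\xi^2t-(|x|-\xi t)^2/t+o(t).$$
Thus
$$|\zeta_t(0)|\to\xi\quad\text{in probability}. \tag{7.2}$$
This settles the case $\xi=0$. If the left slope is less than $2\xi$, then $\limsup V_t^-/t<\xi^2$, so $\mathsf z_t>0$ with probability tending to one.

**Item (iii).** Let $f^\pm$ be the restriction of $f$ to $\{\pm x\ge0\}$. By (7.2), $f$ is attracted if and only if
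$$\mathbb P\big(h(t,0;f^-)>h(t,0;f^+)\big)\to0.$$
By (7.1), $h(t,0;f^\pm)=V_t^\pm+O_P(t^{1/3}\log^{2/3}t)$. This proves both claims about $g_t$.

Now let $f(x)=2\xi x+O(x^{1/3})$ on the right. By skew stationarity and scaling,
$$\sup_x\{\pm2\xi x+\mathcal L(x,0;0,t)\}=\xi^2t+O_P(t^{1/3}).$$
Together with the trial point $x=\xi t$, this gives $h(t,0;f^+)=\xi^2t+O_P(t^{1/3})$.

If (2.2) holds, then on the event $\{\mathsf z_t\le-\xi t/2\}$ we have $h(t,0;f)\le\xi^2t+O_P(t^{1/3})-K_tt^{1/3}$, for some deterministic $K_t\to\infty$. The probability of this event therefore tends to $0$, and (7.2) shows that $f$ is attracted.

If (2.2) fails, choose $u_n\to\infty$ with $f(-u_n)\ge2\xi u_n-O(u_n^{1/3})$, and put $t=u_n/\xi$. Then
$$\Delta:=t^{-1/3}\big(f(-u_n)+\mathcal L(-u_n,0;0,t)-h(t,0;f^+)\big)\ge-O_P(1).$$
Rescale to time $1$, and let $j=\lfloor-u_nt^{-2/3}\rfloor$. There is a $K$ such that $\mathbb P(\Delta>-K,\ \sigma_j\le K)\ge1/2$ for all large $n$. Adding $K\psi_j$ to $\mathcal A$ raises $\Delta$ by $K$. By (4.1), $\mathbb P(\Delta>0)$ is bounded away from $0$, so $f$ is not attracted. ∎

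## Appendix A. Auxiliary technical inputs

**(A1) Symmetries and the Gibbs property** [DOV, CH]; see also [S, Appendix B]. The DL is invariant in law under translations and reflections. For $q>0$ and $v\in\mathbb R$, it has the same law as each of
$$q\,\mathcal L(q^{-2}x,q^{-3}s;q^{-2}y,q^{-3}t),\qquad\mathcal L(x+vs,s;y+vt,t)+2v(y-x)+v^2(t-s).$$
The sheet $S$ is stationary in each variable and has Tracy–Widom marginals.

Each $L(\cdot,y_0)$ has the law of a translate of the top line of the parabolic Airy line ensemble. Given the other lines and its own values outside an interval, the top line is a Brownian bridge of diffusivity $\sqrt2$ conditioned to stay above the second line.

**(A2) Modulus of continuity.** Let $\Omega(K,\Lambda)$ be the event that $|S(v)-S(v')|\le K\|v-v'\|_\infty^{1/3}$ for all $v,v'\in[-\Lambda-4,\Lambda+4]\times[-3,3]$ with $\|v-v'\|_\infty\le3$. By [DOV, Proposition 1.6], stationarity and a union bound,
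$$\mathbb P(\Omega(K,\Lambda)^c)\lesssim\Lambda e^{-cK^{3/2}}.$$
The same inputs and the Tracy–Widom tails show that
$$\Gamma=\sup_{x\in\mathbb R,\,|y|\le2}\frac{|S(x,y)|}{\log^{2/3}(2+|x|)}$$
has an exponential tail.

**(A3) Quadrangle inequality** [DOV]; see also [S, Appendix B]. For $y<y'$, the function $x\mapsto L(x,y')-L(x,y)$ is nondecreasing.

**(A4) The stationary horizon** [S, Section 3.3 and Theorem 4.2.2]. Let $\xi_1<\dots<\xi_m$, and let $B^l$ be independent Brownian motions with diffusivity $\sqrt2$ and drifts $2\xi_l$. Jointly in $i$, the function $G_{\xi_i}$ has the law of $B^1+T_i-T_i(0)$, where
$$T_i(y)=\sup_{x_{i-1}\le\dots\le x_1\le y}\ \sum_{l<i}\big(B^{l+1}(x_l)-B^l(x_l)\big). \tag{A.1}$$
The increments of $G_\xi$ are jointly stationary in space and nondecreasing in $\xi$. The process $\xi\mapsto G_\xi$ is almost surely continuous at each fixed $\xi$, and almost surely $G_\xi(x)/x\to2\xi$ for all $\xi$. For $q>0$, the family $\{q^{-1}G_{\xi/q}(q^2\,\cdot)\}_\xi$ has the law of $G$. For $t>0$, so does $\{H_tG_\xi\}_\xi$.

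**Lemma A.1.** *For $|y|\le2$ and $\alpha\in\mathbb R$, we have $\mathbb P(|X_\alpha(y)-\alpha|>r)\lesssim e^{-cr}$. For deterministic $f\in\mathrm{UC}$ there is a $\theta$ such that, for every $a$ and all large $t$,*
$$\mathbb P\Big(\max_{|y|\le a}|\zeta_t(y)|>\theta\Big)\lesssim e^{-ct^{1/3}}.$$

*Proof.* Up to a term that does not depend on $u$, the function $G_\alpha(\alpha+u)+L(\alpha+u,y)$ equals $B(u)+S(\alpha+u,y)-(u-y)^2$, where $B$ is a driftless Brownian motion. The first two terms are bounded in absolute value by $\Gamma'(1+|u|)$, where $\Gamma'$ has an exponential tail. So every maximizer satisfies $|u|\lesssim1+\Gamma'$.

For the second claim, the rescaled function $t^{-1/3}f(t^{2/3}x)$ is at most $A+bt^{1/3}|x|$. For large $t$ it is at least $-1$ at some point of $[-1,1]$. By (A2), its exit points for $|y|\le1$ are bounded by $C_ft^{1/3}+C\Gamma$. ∎
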